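\documentclass[letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\V}{\mathbb{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
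\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{Nearby cycles of Whittaker sheaves as Jacquet integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Campbell obtained the big projective $\sD$-module on the flag variety as the nearby cycles of a degenerating Whittaker sheaf. We study the same degeneration for an arbitrary $G$-variety, additive character, cocharacter and holonomic Whittaker complex. If the character diverges, the nearby cycles vanish. Otherwise they are given by a single averaging functor, the Jacquet integral, if and only if that average is monodromic. On flag varieties the condition always holds, and we deduce that nearby cycles between any two categories of degenerate Whittaker sheaves is translation out of the wall in category $\mathscr{O}$.
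\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic zero. Choose opposite Borel subgroups $B = TN$ and $B^- = TN^-$, with simple roots $\Delta$, Weyl group $W$, and longest element $w_0$. Given an additive character $\psi : N \to \G_a$ and a $G$-variety $X$, a \emph{Whittaker complex} is a holonomic complex $\sF$ on $X$ which is equivariant against $e^{\psi}$. A cocharacter $\gamma : \G_m \to T$ moves $\sF$ in a one-parameter family $\gamma(t)^*\sF$. The nearby cycles of this family at $t=0$ define the geometric Jacquet functor $\Psi_{\gamma}$ of \cite{ENV}.

Campbell \cite{C1} computed $\Psi_{\gamma}$ when $X = G/B$, the character $\psi$ is nondegenerate, and $\gamma$ is dominant regular. There is then one simple Whittaker sheaf, and its unipotent nearby cycles sheaf is the big projective $\sP_e$. The same object is the $N$-average of a Whittaker sheaf for $N^-$ (Lemma 4.4.11 of \cite{BY}). Two problems are raised in \cite{C1}. The first is to find a formal link between these constructions. The second, announced there as future work, is to show that for degenerate characters $\Psi_{\gamma}$ is translation out of the wall. We know of no published solution to either.

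We solve both by comparing nearby cycles with averaging on every $G$-variety. If the characters $\psi_t(n) = \psi(\gamma(t)n\gamma(t)^{-1})$ have no limit at $t=0$, then $\Psi_{\gamma} = 0$. If they have a limit, the pair $(\psi,\gamma)$ determines a subgroup $U \subset N$ and a lift $\dot{w}$ of an element of $W$. In the case of \cite{C1} these are $N$ and a lift of $w_0$. Theorem \ref{main} gives functorial isomorphisms
\[ \Av_{U,!}(\dot{w}\sF) \cong \Psi_{\gamma}(\sF) \cong \Av_{U,*}(\dot{w}\sF) \]
as soon as one of the two averages is $\gamma$-monodromic. This hypothesis cannot be weakened, since $\Psi_{\gamma}(\sF)$ is always $\gamma$-monodromic. It is automatic when $N$ has finitely many orbits on $X$, and also on Kac-Moody flag varieties. We do not assume that $X$ is proper, that $\gamma$ is regular, or that the monodromy is unipotent. In Theorem \ref{translation} we deduce the statement about translation functors, for every pair of nested walls.

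The closest earlier formula is due to Chen and Yom Din \cite{CY}. For symmetric pairs they write the geometric Jacquet functor as a composition of \emph{two} averaging functors; see also \cite{CGY}. Their transversality argument supplies the first step of our proof. Campbell's sequel \cite{C2} treats one nondegenerate Whittaker sheaf on Drinfeld's compactification, using a formula which also averages over $\G_m$. To arrive at a single unipotent average, we show that it differs from $\Psi_{\gamma}$ by convolution with a gamma sheaf in the sense of Braverman and Kazhdan \cite{BK}, and that this convolution is trivial on the complexes in question. The computation is modeled on Shahidi's factorization of local coefficients \cite{Sh}.

Equivalences between Whittaker categories and singular blocks of $\mathscr{O}$ are known from \cite{MS} and \cite{W}. Arias and Backelin \cite{AB} have identified the algebraic Whittaker functor on a regular block with translation onto the wall. The new assertion in Theorem \ref{translation} is the one about nearby cycles.

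\emph{Notations and conventions.} We denote by $\sD(X)$ the abelian category of holonomic $\sD$-modules on $X$ and by $D(X)$ its bounded derived category. Complexes are bounded and holonomic unless we say otherwise. For smooth $f$, the t-exact pullback is $f^{\Delta}$. Line bundles with connection, including $\cO_X$ for smooth $X$, are placed in the heart. If $a : G \times X \to X$ is the action, we put $\sK * \sF = a_*(\sK \boxtimes \sF)$ and $g\sF = \delta_g * \sF$. For $I \subset \Delta$, let $L_I$ be the standard Levi subgroup, $W_I$ its Weyl group, and $w_I \in W_I$ the longest element. Put $N_I = N \cap L_I$ and $N_I^- = N^- \cap L_I$, and let $R_I$ be the unipotent radical of $L_IB$. Finally $\ft = \Lie T$.

\section{Whittaker sheaves}
\label{whit}

Let $V \subset G$ be a unipotent subgroup and $\varphi : V \to \G_a$ a character. The pullback $e^{\varphi}$ of the exponential $\sD$-module is a character sheaf on $V$. Complexes satisfying $a^{\Delta}\sF \cong e^{\varphi} \boxtimes \sF$ are called $(V,\varphi)$-equivariant, and they form a full subcategory of $D(X)$. For $(V,\varphi) = (N,\psi)$ we write it as $D(X)^{\psi}$, with heart $\sD(X)^{\psi}$. Put
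\[ \Av^{\varphi}_{V,*}(\sF) = a_*(e^{\varphi} \boxtimes \sF), \qquad \Av^{\varphi}_{V,!}(\sF) = a_!(e^{\varphi} \boxtimes \sF). \]
We omit $\varphi$ when it is trivial, and $\Av$ without $*$ or $!$ means the $*$-version. The inclusion of equivariant complexes has right adjoint $\Av^{\varphi}_{V,*}[-\dim V]$ and left adjoint $\Av^{\varphi}_{V,!}[\dim V]$.

The \emph{support} of $\psi$ is the set $I \subset \Delta$ of simple roots $\alpha$ such that $\psi$ is nontrivial on the root group $N_{\alpha}$. For $\alpha \in I$ choose the homomorphism $\SL_2 \to G$, with root maps $u_{\pm\alpha} : \G_a \to N_{\pm\alpha}$, for which $\psi(u_{\alpha}(b)) = b$. Let $\dot{s}_{\alpha}$ be the image of $\left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right)$. Multiplying along reduced expressions gives a lift $\dot{y}$ of each $y \in W_I$. These lifts satisfy $\dot{y}u_{\alpha}(b)\dot{y}^{-1} = u_{y\alpha}(b)$ whenever $\alpha$ and $y\alpha$ lie in $I$ (see Section 9.3 of \cite{Sp}).

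Suppose that $\langle \alpha,\gamma \rangle \geq 0$ for all $\alpha \in I$. Then $\psi_t$ has a limit $\psi_0$, whose support is $J = \{ \alpha \in I : \langle \alpha,\gamma \rangle = 0 \}$. Put
\[ w = w_Jw_I, \qquad U = N \cap wN^-w^{-1} = L_I \cap R_J, \]
and let $U^-$ be the opposite of $U$.

\begin{definition}
The \emph{Jacquet integrals} of $\sF \in D(X)^{\psi}$ are $\Jac_*(\sF) := \Av_{U,*}(\dot{w}\sF)$ and $\Jac_!(\sF) := \Av_{U,!}(\dot{w}\sF)$.
\end{definition}

By the choice of $\dot{w}$, the complex $\dot{w}\sF$ is $(N_JR_I,\psi_0)$-equivariant. Since $N = N_JUR_I$, both Jacquet integrals lie in $D(X)^{\psi_0}$.

If a torus $S$ acts on $X$, a complex is \emph{$S$-monodromic} when every simple subquotient of its cohomology is equivariant against some character sheaf on $S$. If $X$ is covered by smooth $S$-stable affine open sets, this says that $\Lie S$ acts locally finitely on the sections of the cohomology sheaves over those sets. Averaging against $(V,\varphi)$ preserves the condition if $S \subset T$ normalizes $V$ and fixes $\varphi$. We say \emph{$\gamma$-monodromic} when $S = \G_m$ acts through $\gamma$.

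For the rest of this section $\psi$ is nondegenerate, meaning $I = \Delta$. The use of the Springer sheaf in the next lemma goes back to \cite{MV}.

\begin{lemma}
\label{springer}
Every $(N,\psi)$-equivariant complex $\sF$, holonomic or not, is a direct summand of a shift of $\Av^{\psi}_N\Av_{N^-}\sF$. In particular $\Av_{N^-}$ is conservative on such complexes.
\end{lemma}

\begin{proof}
Let $\mathscr{S} \in D(G)$ be the pushforward of $\cO$ from the variety of pairs $(g,B')$, where $B'$ is a Borel subgroup and $g$ lies in its unipotent radical. It contains $\delta_1$ as a direct summand. Stratify by the $N$-orbit of $B'$. The stratum of $y \in W$ is $(N \cap yN^-y^{-1}) \times yNy^{-1}$, mapping to $G$ by $(n,v) \mapsto nvn^{-1}$. After convolving with $e^{\psi}$ on both sides we can absorb $n$ and $n^{-1}$, because $\psi(n) + \psi(n^{-1}) = 0$. So $e^{\psi} * \mathscr{S} * e^{\psi}$ is an iterated extension of shifts of the complexes $e^{\psi} * \cO_{yNy^{-1}} * e^{\psi}$, one for each $y$. For $y \neq w_0$ the group $yNy^{-1}$ contains a simple root group, so this complex is zero. Hence $e^{\psi}$ is a summand of a shift of $e^{\psi} * \cO_{N^-} * e^{\psi}$. Now convolve with $\sF$.
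\end{proof}

Let $\lambda$ be a character sheaf on $T$, viewed also on $B^-$, and let $\sA \in \sD(X)$ be $(B^-,\lambda)$-equivariant. For a $\lambda$-twisted complex $\sK$ on $G/B^-$, the external product of $\sK$ and $\sA$ descends to $G \times^{B^-} X$. Let $\sK \star \sA$ be its pushforward along the \emph{proper} map $G \times^{B^-} X \to X$. The functor $\sK \mapsto \sK \star \sA$ commutes with all averaging functors. We need two facts about it.

First, $e^{\psi}$ extends cleanly from the open $N$-orbit to a $\lambda$-twisted module $\sW_{\lambda}$ on $G/B^-$, since $\psi$ is nontrivial on all stabilizers outside that orbit. Therefore, as in \cite{BBM},
\begin{equation}
\label{clean}
\Av^{\psi}_{N,!}\sA \;\tilde{\longrightarrow}\; \Av^{\psi}_{N,*}\sA \cong \sW_{\lambda} \star \sA.
\end{equation}
Second,
\begin{equation}
\label{cells}
\text{$\sK \star \sA$ is $T$-monodromic if $\sK$ is $yNy^{-1}$-equivariant for some $y \in W$.}
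\end{equation}
Indeed, such a $\sK$ is an iterated extension of shifted $*$-extensions of rank one modules on the orbits, and each of these is equivariant against a character sheaf on $T$.

\begin{definition}
A complex $\sF \in D(X)^{\psi}$ is \emph{admissible} if $\Av_{N^-}\sF$ is $T$-monodromic.
\end{definition}

\begin{lemma}
\label{generate}
The admissible complexes form the thick subcategory generated by the objects $\sW_{\lambda} \star \sA$. Verdier duality takes admissible complexes for $\psi$ to admissible complexes for $-\psi$.
\end{lemma}

\begin{proof}
The objects $\sW_{\lambda} \star \sA$ are admissible by (\ref{cells}). If $\sF$ is admissible, each simple subquotient of the cohomology of $\Av_{N^-}\sF$ is $(B^-,\lambda)$-equivariant for some $\lambda$. So Lemma \ref{springer} gives the first claim. The second follows from the first and (\ref{clean}).
\end{proof}

\begin{lemma}
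\label{symmetry}
Let $\mu$ be a cocharacter whose $W$-orbit spans $\ft$. If $\sF \in D(X)^{\psi}$ and $\Av_{N^-}\sF$ is $\mu$-monodromic, then $\sF$ is admissible.
\end{lemma}

\begin{proof}
Pullback along the action map $G \times X \to X$ commutes with averaging, and it preserves and reflects monodromicity. So we may assume that $X = G \times Y$, with $G$ acting on the first factor. The question is then local on $Y$, and by Kashiwara's lemma we may take $Y$ smooth and affine.

Let $\pi : G \times Y \to (N^- \backslash G) \times Y$ be the projection, so that $\Av_{N^-}\sF = \pi^{\Delta}\pi_*\sF$. The target is quasi-affine. It is covered by the right translates of the big cell, which are affine and are the nonvanishing loci of $T$-eigenfunctions. By localization in one direction and a \v{C}ech complex in the other, $\pi_*\sF$ is monodromic for a cocharacter if and only if that cocharacter, viewed in $\ft$, acts locally finitely on the quasi-coherent hypercohomology of $\pi_*\sF$. This hypercohomology is the $\fn^-$-homology of the complex of $\fg$-modules $R\Gamma(G \times Y,\sF)$, up to twisting the $\ft$-action by a character.

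Let $Z$ be the center of $U(\fg)$. The cohomology modules $E^i$ of $R\Gamma(G \times Y,\sF)$ are Whittaker modules: for a nondegenerate character $\eta$ of $\fn$, each $\xi - \eta(\xi)$ with $\xi \in \fn$ acts locally nilpotently. By \cite{K} and \cite{Sk}, the module $Q = U(\fg) \otimes_{U(\fn)} k_{\eta}$ is free over $Z$, and $E^i \cong Q \otimes_Z E^i_0$ for some $Z$-module $E^i_0$. Moreover $Q$ is free over $U(\fn^-)$, and $Q/\fn^-Q = \Sym \ft$ is free over $Z$ through the Harish-Chandra homomorphism. Thus $E^i$ has no higher $\fn^-$-homology, and the hypercohomology groups above are
\[ \Sym(\ft) \otimes_Z E^i_0. \]
The shifted action of $W$ on $\Sym \ft$ is $Z$-linear. On this space $y \in W$ therefore conjugates the operator $\mu$ to $y\mu$ plus a constant. So every $y\mu$ acts locally finitely, and hence so does $\ft$.
\end{proof}

Now let $\gamma$ be dominant, with centralizer $M = L_J$, and write $N_M = N_J$, $N_M^- = N_J^-$ and $W_M = W_J$. The preceding discussion applies to $M$ and $\psi|_{N_M}$, and we say \emph{$M$-admissible} for the resulting notion. Since $\gamma$ is central in $M$, Lemma \ref{springer} shows that $M$-admissible complexes are $\gamma$-monodromic. We have $N^- = N_M^-U^-$ and $wN^-w^{-1} = N_M^-U$, so that
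\begin{equation}
\label{stages}
\Av_{N_M^-}\Av_{U^-}\sF \cong \Av_{N^-}\sF, \qquad \Av_{N_M^-}\Jac_*(\sF) \cong \dot{w}\Av_{N^-}\sF.
\end{equation}
In particular, if $\sF$ is admissible then $\Av_{U^-}\sF$ and $\Jac_*(\sF)$ are $M$-admissible.

\section{Nearby cycles}
\label{nc}

Let $\Psi^{\mathrm{un}} : D(X \times \G_m) \to D(X)$ be the functor of unipotent nearby cycles at $t=0$ constructed in \cite{B}. To allow all eigenvalues of monodromy we use
\[ \Psi(\sG) := \bigoplus_{c \in k/\mathbb{Z}} \Psi^{\mathrm{un}}(\sG \otimes t^{-c}), \]
where only finitely many summands are nonzero. We recall its standard properties.
\begin{enumerate}
\item It is t-exact. It commutes with Verdier duality, with smooth pullback and proper pushforward along morphisms over $\A^1$, with external product by a complex independent of $t$, and with tensor product by a line bundle with connection on $X \times \A^1$.
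\item For any $f : X \to Y$ there is an \emph{exchange map} $\Psi f_* \to f_*\Psi$. It is compatible with composition, smooth base change, and the two kinds of products just mentioned. It is invertible if $f$ is proper. It is also invertible on $\sG \boxtimes \sK$ if $f = \id \times q$ and $\sK$ is independent of $t$.
\end{enumerate}

Put $a_{\gamma}(x,t) = \gamma(t)x$ and define $\Psi_{\gamma}(\sF) := \Psi(a_{\gamma}^{\Delta}\sF)$. Its summand for $c=0$ is written $\Psi^{\mathrm{un}}_{\gamma}(\sF)$. If $\sF \in D(X)^{\psi}$, the family $a_{\gamma}^{\Delta}\sF$ is equivariant against $e^{\psi_t}$. So property 1 gives $\Psi_{\gamma}(\sF) \in D(X)^{\psi_0}$ whenever the limit $\psi_0$ exists. The following is also standard; compare \cite{V} and Section 4 of \cite{CY}.
\begin{enumerate}
\setcounter{enumi}{2}
\item $\Psi_{\gamma}(\sF)$ is $\gamma$-monodromic, and the simple subquotients of its $c$-th summand are equivariant against $t^c$. On $\gamma$-monodromic complexes, $\Psi_{\gamma}$ is isomorphic to the identity functor.
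\end{enumerate}

If $T$ normalizes the unipotent group $V$, then $\Av_V$ commutes with $a_{\gamma}^{\Delta}$, and the exchange map gives
\[ \beta_V : \Psi_{\gamma}\Av_V\sF \longrightarrow \Av_V\Psi_{\gamma}\sF. \]
This is invertible when $\sF$ is $\gamma$-monodromic. Indeed, by d\'evissage we may assume that $a_{\gamma}^{\Delta}\sF \cong \sF \boxtimes t^c$, and then property 2 applies.

The next proof adapts the transversality argument of \cite{CY}.

\begin{proposition}
\label{transversal}
Let $\psi$ be nondegenerate, $\gamma$ dominant, and $\sF \in D(X)^{\psi}$ admissible. Then $\Psi_{\gamma}(\sF)$ is $M$-admissible, and $\Av_{U^-}\Psi_{\gamma}(\sF) \cong \Av_{U^-}\sF$ functorially in $\sF$.
\end{proposition}

\begin{proof}
By properties 1 and 2, the functor $\sK \mapsto \sK \star \sA$ commutes with $\Psi_{\gamma}$, compatibly with the maps $\beta_V$. The complex $\Av_{N_M^-}\Psi_{\gamma}(\sW_{\lambda})$ is $N_M^-U$-equivariant. So the first assertion follows from (\ref{cells}) and Lemma \ref{generate}.

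We claim that $\beta_{N^-}$ is invertible on $\sF$. By Lemma \ref{generate} it is enough to treat $\sW_{\lambda}$ on $Y = G/B^-$. Put $\sG = a_{\gamma}^{\Delta}\sW_{\lambda}$. Factor the action map of $N^-$ as
\[ q : N^- \times Y \longrightarrow Y \times Y, \qquad q(v,x) = (x,vx), \]
followed by the second projection, which is proper. We must show that the exchange map for $q$ is invertible on $\cO_{N^-} \boxtimes \sG$. Here the twisting on $Y \times Y$ comes from the second factor. The twistings from the two factors agree after pullback by $q$, and below we regard $\cO_{N^- \times Y}$ as twisted by their difference.

Consider the maps from $N \times N^- \times Y \times Y$ to $Y \times Y$ and to $Y \times (Y \times Y)$ given by
\[ p(n,v,x,x') = (x,x'), \qquad m(n,v,x,x') = (nx,(vx,x')). \]
The map $m$ is smooth. To see this it suffices that $\fn + \fn^- + \mathfrak{b}' = \fg$ for every Borel subalgebra $\mathfrak{b}'$, and the orthogonal complement of this sum is $\ft \cap [\mathfrak{b}',\mathfrak{b}'] = 0$.

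The base change of $q$ along $p$ and the base change of $\id_Y \times q$ along $m$ are isomorphic: their fibers consist of the elements of $N^-$ carrying $x$, respectively $vx$, to $x'$. Under this isomorphism the pullback of $\sG \boxtimes \cO_{N^- \times Y}$ is the pullback of $\cO_{N^-} \boxtimes \sG$ tensored with $e^{\psi_t(n)}$. This line bundle comes from the base and extends over $t=0$. The exchange map for $\id_Y \times q$ is invertible on $\sG \boxtimes \cO_{N^- \times Y}$ by property 2. Since $m$ is smooth and $p$ is smooth and surjective, the claim follows.

Finally, $\beta_{N^-}$ is the composition
\[ \Psi_{\gamma}\Av_{N_M^-}\Av_{U^-}\sF \longrightarrow \Av_{N_M^-}\Psi_{\gamma}\Av_{U^-}\sF \longrightarrow \Av_{N_M^-}\Av_{U^-}\Psi_{\gamma}\sF. \]
The complex $\Av_{U^-}\sF$ is $M$-admissible, hence $\gamma$-monodromic, so the first arrow is invertible. Therefore so is the second, which is $\Av_{N_M^-}(\beta_{U^-})$. By Lemma \ref{springer} for $M$, the map $\beta_{U^-}$ is invertible. Its source is $\Av_{U^-}\sF$ by property 3.
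\end{proof}

\section{The gamma sheaf}
\label{gamma}

In this section $\psi$ is nondegenerate and $\gamma$ is dominant. We prove that the Jacquet integral has the property just established for $\Psi_{\gamma}$. For later use with Verdier duality we allow $\psi(u_{\alpha}(b)) = \pm b$, with one sign for all $\alpha \in \Delta$.

\begin{proposition}
\label{gammaprop}
For admissible $\sF \in D(X)^{\psi}$ we have $\Av_{U^-}\Jac_*(\sF) \cong \Av_{U^-}\sF$, functorially in $\sF$.
\end{proposition}

The proof takes up the rest of the section. Only $*$-convolution is involved, so we allow the kernels to be arbitrary complexes of $\sD$-modules. Let $\varepsilon = e^{\psi}[-\dim N]$, an idempotent for convolution, and let $\varepsilon_M$ be its analogue for $N_M$.

Suppose that a complex on $G$ is $U^-$-equivariant on the left and is fixed by right convolution with $\varepsilon$. If $y \notin W_M$ then $y^{-1}\gamma$ is not dominant, so $y^{-1}U^-y$ contains a simple root group. The $!$-restriction of the complex to $U^-MyN$ therefore vanishes. Thus the complex is $*$-extended from the open set $U^-MN = U^- \times M \times U$. It follows that it has the form $\cO_{U^-} * \sK * \varepsilon$ for a unique complex $\sK = \sK * \varepsilon_M$ on $M$. We define $\Gamma$ by
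\begin{equation}
\label{defgamma}
\cO_{U^-} * \cO_U * \delta_{\dot{w}} * \varepsilon \cong \cO_{U^-} * \Gamma * \varepsilon.
\end{equation}
The left side is $(N_M,\psi)$-equivariant on the left. So $\Gamma$ belongs to the monoidal category $\mathcal{H}$ of complexes on $M$ which are fixed by convolution with $\varepsilon_M$ on both sides. Since $M$ normalizes $U^-$, we get
\begin{equation}
\label{jacgamma}
\Av_{U^-}\Jac_*(\sF) \cong \Gamma * \Av_{U^-}\sF
\end{equation}
for every $\sF \in D(X)^{\psi}$.

The same support argument, applied to $T \subset M$, attaches to each $\sK \in \mathcal{H}$ a complex $\sK_T$ on $T$ with
\begin{equation}
\label{defT}
\cO_{N_M^-} * \sK \cong \sK_T * \cO_{N_M^-} * \varepsilon_M.
\end{equation}
For a root $\beta$, let $\Gamma_{\beta}$ be the pushforward of $e^{\pm x}|_{\G_m}$ along the cocharacter $-\beta^{\vee}$.

\begin{lemma}
\label{product}
The complex $\Gamma_T$ is the convolution of the $\Gamma_{\beta}$, where $\beta$ runs through the roots of $U$.
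\end{lemma}

\begin{proof}
By (\ref{defgamma}) and (\ref{defT}), $\Gamma_T$ is characterized by
\[ \cO_{N^-} * \cO_U * \delta_{\dot{w}} * \varepsilon \cong \Gamma_T * \cO_{N^-} * \varepsilon. \]
For $\alpha \in \Delta$ put $\rho_{\alpha} = \cO_{N_{\alpha}} * \delta_{\dot{s}_{\alpha}}$ and $\rho'_{\alpha} = \cO_{N_{-\alpha}} * \delta_{\dot{s}_{\alpha}}$. Then $\cO_{N^-} * \rho_{\alpha} \cong \rho'_{\alpha} * \cO_{N^-}$, as both are the pushforward of $\cO$ from $N^-\dot{s}_{\alpha}N^-$. For $b \neq 0$ we have
\[ u_{\alpha}(b)\dot{s}_{\alpha} = u_{-\alpha}(b^{-1})\,\alpha^{\vee}(b)\,u_{\alpha}(-b^{-1}), \]
while $\dot{s}_{\alpha} \notin N^-TN$. Restricting to $N^-TN$, we find
\[ \rho'_{\alpha} * \cO_{N^-} * \varepsilon \cong \cO_{N^-} * \rho_{\alpha} * \varepsilon \cong \alpha^{\vee}_*(e^{\pm 1/b}) * \cO_{N^-} * \varepsilon = \Gamma_{\alpha} * \cO_{N^-} * \varepsilon. \]
Also $\rho'_{\alpha} * \sK \cong s_{\alpha}(\sK) * \rho'_{\alpha}$ for any complex $\sK$ on $T$.

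Choose a reduced expression $w = s_{\alpha_1} \cdots s_{\alpha_d}$. Then $\cO_U * \delta_{\dot{w}} \cong \rho_{\alpha_1} * \cdots * \rho_{\alpha_d}$, and the formulas above give
\[ \cO_{N^-} * \cO_U * \delta_{\dot{w}} * \varepsilon \cong \rho'_{\alpha_1} * \cdots * \rho'_{\alpha_d} * \cO_{N^-} * \varepsilon \cong \Gamma_{\beta_1} * \cdots * \Gamma_{\beta_d} * \cO_{N^-} * \varepsilon, \]
where $\beta_i = s_{\alpha_1} \cdots s_{\alpha_{i-1}}\alpha_i$. These are the roots of $U$.
\end{proof}

Let $\Lambda$ be the character lattice of $T$ and $\widetilde{W} = \Lambda \rtimes W_M$. The Mellin transform identifies $\sD$-modules on $T$ with $\Lambda$-equivariant quasi-coherent sheaves on $\ft^*$. It takes convolution to derived tensor product, and pushforward along a homomorphism of tori to derived pullback. We use the following theorem of Ginzburg \cite{Gi} and Lonergan \cite{L}, in the derived and monoidal form given by Gannon (Theorem 1.4 of \cite{Ga}). When $\gamma$ is regular we have $M=T$, and it says nothing beyond the Mellin transform.

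\begin{theorem}
\label{GL}
The functor sending $\sK \in \mathcal{H}$ to the Mellin transform of $\sK_T$ lifts to a fully faithful monoidal functor from $\mathcal{H}$ to the derived category of $\widetilde{W}$-equivariant quasi-coherent sheaves on $\ft^*$. An equivariant sheaf lies in its image if and only if it descends to $\ft^*/\!/W'$ for every finite parabolic subgroup $W'$ of the affine Weyl group of $M$.
\end{theorem}

Let $\sM$ be the image of $\Gamma$. The next lemma is a version of the centrality of gamma sheaves studied in \cite{Ch}. We need it for the particular equivariant structure given by Theorem \ref{GL}.

\begin{lemma}
\label{central}
The complex $\sM$ is a sheaf. At each closed point $z \in \ft^*$ its stalk is free of rank one, with a generator fixed by the stabilizer of $z$ in $\widetilde{W}$.
\end{lemma}

\begin{proof}
Let $\sM_1 = k[x,x^{-1}]e^{\pm x}$, viewed as a module over $k[\theta]$ with $\theta = x\partial_x$. The relations $(\theta - n)x^ne^{\pm x} = \pm x^{n+1}e^{\pm x}$ show that its stalk at any closed point is freely generated by $x^ne^{\pm x}$ for $n \ll 0$. By Lemma \ref{product}, $\sM$ is the pullback of $\sM_1^{\boxtimes d}$ along $(-\beta_1^{\vee},\dots,-\beta_d^{\vee}) : \ft^* \to \A^d$. So it is a sheaf whose stalks are free of rank one.

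The sheaf $\sM_1^{\boxtimes d}$ is equivariant for $\mathbb{Z}^d \rtimes S_d$, and stabilizers act trivially on its fibers. Indeed, after translating a point by $\mathbb{Z}^d$, we may assume that any two of its coordinates which are congruent modulo $\mathbb{Z}$ are equal. Its stabilizer then permutes equal factors in a tensor product of lines. Since $W_M$ permutes the roots of $U$, we obtain a second $\widetilde{W}$-equivariant structure on $\sM$, for which all stabilizers act trivially on fibers.

A $\Lambda$-equivariant endomorphism of $\sM$ is multiplication by a $\Lambda$-invariant rational function, hence by a constant. The two equivariant structures therefore differ by a character of $W_M$. For the structure of Theorem \ref{GL} the sheaf descends to $\ft^*/\!/W_M$, so $W_M$ acts trivially on the fiber at $0$ for both structures. Thus they coincide. Averaging any generator of the stalk at $z$ over the finite stabilizer of $z$ now gives an invariant generator.
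\end{proof}

\begin{proof}[Proof of Proposition \ref{gammaprop}]
Let $r = \dim T$, and let $\sE = \bigoplus_z H^r_z(\cO_{\ft^*})$ be the sum of the local cohomology modules at all closed points. There is a $\widetilde{W}$-equivariant map $\sE[-r] \to \cO_{\ft^*}$ which is an isomorphism on the derived fiber at every closed point. The quotient maps $\ft^* \to \ft^*/\!/W'$ are finite and flat, so $\sE$ is pulled back from the analogous sheaf on each quotient. By Theorem \ref{GL}, our map comes from a morphism $\sI \to \varepsilon_M$ in $\mathcal{H}$.

Choose an invariant generator as in Lemma \ref{central} at one point of each $\widetilde{W}$-orbit, and transport it along the orbit. This gives an equivariant isomorphism $\sM \otimes \sE \cong \sE$. Since $\sM$ is flat, we conclude that $\Gamma * \sI \cong \sI$.

Let $\sB$ be $M$-admissible. We claim that $\sI * \sB \to \sB$ is invertible. By Lemma \ref{springer} and (\ref{defT}), it suffices to show that $\sI_T * \sA \to \sA$ is invertible for $T$-monodromic $\sA$. We may assume that $\sA$ is equivariant against a character sheaf. Then convolving $\sA$ with a complex on $T$ amounts to tensoring it with the derived fiber of the Mellin transform of that complex at a fixed closed point, and the claim follows. Hence
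\[ \Gamma * \sB \cong \Gamma * \sI * \sB \cong \sI * \sB \cong \sB \]
functorially in $\sB$. Take $\sB = \Av_{U^-}\sF$ and apply (\ref{jacgamma}).
\end{proof}

\section{The theorem}

We now drop all assumptions on $\psi$ and $\gamma$.

\begin{theorem}
\label{main}
Let $X$ be a $G$-variety, $\psi$ an additive character of $N$ with support $I$, and $\gamma$ a cocharacter of $T$.
\begin{enumerate}[(i)]
\item If $\langle \alpha,\gamma \rangle < 0$ for some $\alpha \in I$, then $\Psi_{\gamma}$ vanishes on $D(X)^{\psi}$.
\item Otherwise, the following conditions on $\sF \in D(X)^{\psi}$ are equivalent:
\begin{enumerate}[(a)]
\item $\Jac_*(\sF)$ is $\gamma$-monodromic,
\item $\Jac_!(\sF)$ is $\gamma$-monodromic,
\item $\Psi_{\gamma}(\sF) \cong \Jac_*(\sF)$,
\item $\Psi_{\gamma}(\sF) \cong \Jac_!(\sF)$.
\end{enumerate}
On the full subcategory which they define, there are isomorphisms of functors $\Jac_! \cong \Psi_{\gamma} \cong \Jac_*$.
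\item In case (ii), if $N$ has finitely many orbits on $X$, then the conditions hold for every $\sF \in D(X)^{\psi}$, and $\Psi_{\gamma}(\sF) = \Psi^{\mathrm{un}}_{\gamma}(\sF)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The isomorphisms depend on the generators chosen in Section \ref{gamma}. Their composition is in general not the canonical map $\Jac_! \to \Jac_*$, which already fails to be invertible in the case treated in \cite{C1}.
\end{remark}

\begin{remark}
Part (iii) also holds on the full and partial flag ind-varieties of a Kac-Moody group, for any $\psi$ whose support $I$ is of finite type. One applies (ii) to the reductive group $L_I$ acting on an $L_I$-stable finite union of Schubert varieties. There $N$ acts through a finite-dimensional quotient with finitely many orbits, and the proof of (iii) is unchanged.
\end{remark}

\begin{example}
The conditions in (ii) can fail. Let $G = \SL_2$ act on $\A^2$, with coordinates $(x,y)$, and let $\gamma$ be the positive coroot. Take for $\sF$ the module $e^x$ on the line $y=1$. The family $a_{\gamma}^{\Delta}\sF$ is $e^{tx}$ on the surface $y=t$, so $\Psi_{\gamma}(\sF)$ is the constant module on the line $y=0$. On the other hand $\dot{w}\sF$ lives on the line $x=-1$, and both Jacquet integrals have rank one at the generic point of $\A^2$.
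\end{example}

\begin{proof}[Proof of the theorem]
For (i), put $n = -\langle \alpha,\gamma \rangle > 0$ and consider the smooth map
\[ h : \G_a \times X \times \A^1 \longrightarrow X \times \A^1, \qquad h(b,x,t) = (u_{\alpha}(t^nb)x,t). \]
Over $\G_m$ we have $h^{\Delta}a_{\gamma}^{\Delta}\sF \cong e^b \boxtimes a_{\gamma}^{\Delta}\sF$, and over $t=0$ the map $h$ is the projection. So $\cO_{\G_a} \boxtimes \Psi_{\gamma}(\sF) \cong e^b \boxtimes \Psi_{\gamma}(\sF)$. Pushing forward to $X$ gives $\Psi_{\gamma}(\sF) = 0$.

For (ii), replace $G$ by the reductive subgroup generated by the image of $\gamma$ and those almost simple factors of $[L_I,L_I]$ which $\gamma$ does not centralize. This does not change $\Psi_{\gamma}$, $U$ or $\dot{w}$, and the equivariant categories are full subcategories of $D(X)$. So we may assume that $\psi$ is nondegenerate and $\gamma$ is dominant. Moreover the $W$-orbit of $\gamma$ now spans $\ft$, since its span is $W$-stable and contains $\gamma$ and a coroot of each almost simple factor. We will show that each of (a)--(d) is equivalent to the admissibility of $\sF$.

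Condition (c) implies (a) by property 3 of Section \ref{nc}. If (a) holds, then $\Av_{N^-}\sF$ is $w^{-1}\gamma$-monodromic by (\ref{stages}), so $\sF$ is admissible by Lemma \ref{symmetry}.

Suppose that $\sF$ is admissible. Let $\mathcal{C} \subset D(X)^{\psi_0}$ be the full subcategory of $M$-admissible complexes. It contains $\Psi_{\gamma}(\sF)$ and $\Jac_*(\sF)$, by Proposition \ref{transversal} and (\ref{stages}). Propositions \ref{transversal} and \ref{gammaprop} give functorial isomorphisms
\[ \Av_{U^-}\Psi_{\gamma}(\sF) \cong \Av_{U^-}\sF \cong \Av_{U^-}\Jac_*(\sF). \]
To obtain (c), functorially in $\sF$, it remains to prove that $\Av_{U^-}$ is fully faithful on $\mathcal{C}$.

As a functor from $U$-equivariant to $U^-$-equivariant complexes, $\Av_{U^-,*}$ has left adjoint $\Av_{U,!}$. We must show that the counit $\Av_{U,!}\Av_{U^-,*}\sB \to \sB$ is invertible for $\sB \in \mathcal{C}$. The complex $\Av_{N_M^-}\sB$ is $T$-monodromic and $N_M^-U$-equivariant. By Lemma \ref{springer} for $M$, we may therefore assume that $\sB = \Av^{\psi}_{N_M}\sA$, where $\sA$ is $(B',\lambda)$-equivariant for the Borel subgroup $B' = TN_M^-U$. By (\ref{clean}) for $M$, the complex $\sB$ is obtained from $\sA$ by a twisted external product followed by pushforward along the proper map $M \times^{TN_M^-} X \to X$. Since $M$ normalizes $U$ and $U^-$, these operations commute with both averaging functors and with the counit. So it suffices to check that the counit is invertible on $\sA$.

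Now $\Av_{U^-,*}$, as a functor from the $(B',\lambda)$-equivariant to the $(B^-,\lambda)$-equivariant derived category, is convolution with the $*$-extension from the Schubert cell $B^-B'/B' \cong U^-$. This is an intertwining functor, and intertwining functors are equivalences (\cite{BB}; see also Section 3 of \cite{LY}). Its counit is therefore invertible.

We have shown that (a) and (c) are equivalent to admissibility. The argument applies equally to $-\psi$ with the same $\dot{w}$, since Section \ref{gamma} allows either sign. Verdier duality commutes with $\Psi_{\gamma}$, exchanges $\Jac_*$ and $\Jac_!$, and preserves admissibility by Lemma \ref{generate}. This gives the assertions about $\Jac_!$.

For (iii), return to the original $G$. The complex $\Av_{N_J^-}\Jac_*(\sF)$ is equivariant for $N_J^-R_J = w_JNw_J^{-1}$. This group has finitely many orbits, so each of them is $T$-stable. Its stabilizers are connected, so its simple equivariant modules are the IC sheaves of the orbits, which are $T$-equivariant. Now apply Lemma \ref{springer} to $L_J$, in which $\gamma$ is central. It shows that every simple subquotient of the cohomology of $\Jac_*(\sF)$ is $\G_m$-equivariant for $\gamma$. This proves (a). By (c) and property 3, the summands of $\Psi_{\gamma}(\sF)$ with $c \neq 0$ vanish.
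\end{proof}

\section{Translation functors}

Take $X = G/B$ and fix $u_{\alpha}$ for all $\alpha \in \Delta$. Let $\psi_I$ be the character with support $I$ such that $\psi_I(u_{\alpha}(b)) = b$ for $\alpha \in I$, and put $\mathcal{A}_I = \sD(G/B)^{\psi_I}$. For $J \subset I$ let
\[ \Psi_{JI} : \mathcal{A}_I \longrightarrow \mathcal{A}_J \]
be the functor $\Psi^{\mathrm{un}}_{\gamma}$, where $\gamma$ pairs to zero with $J$ and positively with $I \setminus J$. By Theorem \ref{main} it is independent of $\gamma$ up to isomorphism.

For $y \in W$ let $C_y = NyB/B$. Write $\sM_y$, $\sM_y^{\vee}$, $\sL_y$ and $\sP_y$ for the corresponding standard, costandard, simple and indecomposable projective objects of $\mathcal{A}_{\emptyset}$. Let ${}^IW$ be the set of $y$ which are minimal in $W_Iy$. The cells whose stabilizers are killed by $\psi_I$ are the $C_{w_Iy}$ with $y \in {}^IW$. Each carries one equivariant module of rank one, with $!$-, $*$- and intermediate extensions $\sM^I_y$, $\sM^{I,\vee}_y$ and $\sL^I_y$. The $\sL^I_y$ are the simple objects of $\mathcal{A}_I$.

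Let $\mathscr{O}_I$ be the block of category $\mathscr{O}$ attached to an integral $\rho$-dominant weight whose stabilizer for the dot action is $W_I$.

\begin{theorem}
\label{translation}
There are equivalences $\mathcal{A}_I \simeq \mathscr{O}_I$, one for each $I \subset \Delta$, under which $\Psi_{JI}$ is isomorphic to translation out of the wall $\mathscr{O}_I \to \mathscr{O}_J$ for all $J \subset I$. For $y \in {}^IW$, the functor $\Psi_{\emptyset I}$ takes the projective cover of $\sL^I_y$ to $\sP_y$.
\end{theorem}

\begin{remark}
The last assertion for $I = \Delta$ is the theorem of \cite{C1}, which we do not use in the proof.
\end{remark}

We recall what we need from Soergel's work \cite{S2}. Let $C$ be the coinvariant algebra of $W$ acting on $\Sym \ft$, and let $C^I$ be its $W_I$-invariants. Then $\dim C^I = |W|/|W_I|$, and $C^J$ is free over $C^I$ for $J \subset I$. There are exact functors from $\mathscr{O}_I$ to $C^I$-modules which are fully faithful on projectives and take translation out of the wall to $C^J \otimes_{C^I} (-)$. Let $\mathcal{S}_I$ be the essential image of the projectives. It consists of the direct summands of restrictions to $C^I$ of objects of $\mathcal{S}_{\emptyset}$. On the geometric side, $T$-monodromy induces an isomorphism $C \cong \End(\sP_e)$, and $\V = \Hom(\sP_e,-)$ is an equivalence from the projectives of $\mathcal{A}_{\emptyset}$ to $\mathcal{S}_{\emptyset}$ (see \cite{S1}, \cite{S2} and \cite{BR}).

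\begin{proof}[Proof of the theorem]
We first find the adjoints of $\Psi_{JI}$, then compute their effect on standard and simple objects, and finally pass to modules over $C^I$.

Put $U' = w^{-1}U^-w \subset N_I$. The functor $\Jac_!$ has right adjoint $\Theta_* = \Av^{\psi_I}_{U',*} \circ \, \dot{w}^{-1}$, and $\Jac_*$ has left adjoint $\Theta_! = \Av^{\psi_I}_{U',!} \circ \, \dot{w}^{-1}$. We claim that the canonical map $\Theta_! \to \Theta_*$ is invertible on $D(G/B)^{\psi_J}$. As in the proof of Theorem \ref{main}(iii), it suffices to check this on $\Av^{\psi_J}_{N_J}\sA$ with $\sA$ equivariant for $TN_J^-R_J$. By (\ref{clean}) for $L_J$, the map becomes
\[ \Av^{\psi_I}_{N_I,!}(\dot{w}^{-1}\sA) \longrightarrow \Av^{\psi_I}_{N_I,*}(\dot{w}^{-1}\sA). \]
This is invertible by (\ref{clean}) for $L_I$, because $\dot{w}^{-1}\sA$ is $TN_I^-$-equivariant.

The action map of $U'$ is affine, so $\Theta_!$ is left t-exact and $\Theta_*$ is right t-exact. By Theorem \ref{main}, we obtain an exact functor $\Theta_{IJ} : \mathcal{A}_J \to \mathcal{A}_I$ which is both left and right adjoint to $\Psi_{JI}$. In particular both functors preserve projectives. The functor $\Psi_{JI}$ is faithful, by (\ref{stages}) and Lemma \ref{springer} for $L_I$. For $K \subset J \subset I$ lengths add in the product $(w_Kw_J)(w_Jw_I)$, so the kernels $\cO_U * \delta_{\dot{w}}$ compose and $\Psi_{KJ}\Psi_{JI} \cong \Psi_{KI}$.

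Abbreviate $\Psi_I = \Psi_{\emptyset I}$ and $\Theta_I = \Theta_{I\emptyset}$. By faithfulness the counit $\Theta_I\Psi_I \to \id$ is surjective. Hence $\mathcal{A}_I$ has enough projectives, and they are the summands of the objects $\Theta_I\sQ$ with $\sQ \in \mathcal{A}_{\emptyset}$ projective.

For $y \in {}^IW$ the action map $N_I \times \dot{w}_I^{-1}C_y \to C_{w_Iy}$ is an isomorphism. Thus $\Theta_I\sM_y \cong \sM^I_y$ and $\Theta_I\sM_y^{\vee} \cong \sM^{I,\vee}_y$. The kernel and cokernel of $\sM_y \to \sM_y^{\vee}$ are supported on the boundary of the $L_IB$-orbit containing $C_y$, and so are their images under $\Theta_I$. It follows that $\Theta_I\sL_y \cong \sL^I_y$.

On the other hand, $\Theta_I$ kills any complex which is equivariant for the minimal parabolic subgroup of some $\alpha \in I$. Indeed, the translate of such a complex by $\dot{w}_I^{-1}$ is $N_{-w_I\alpha}$-equivariant. This applies to $\sL_y$ for $y \notin {}^IW$. By adjunction, $\Psi_I$ takes the projective cover of $\sL^I_y$ to a projective with head $\sL_y$. This proves the last assertion of the theorem.

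The same vanishing applies to the $*$-extension of $\cO$ from $C_z \cup C_{s_{\alpha}z}$, for $z \in W$ and $\alpha \in I$. Its class in the Grothendieck group is $\pm([\sM^{\vee}_{s_{\alpha}z}] - [\sM^{\vee}_z])$. So $[\Theta_I\sM^{\vee}_z]$ depends only on the coset $W_Iz$. Standard and costandard objects give dual bases for the Euler form, so adjunction yields
\begin{equation}
\label{classes}
[\Psi_I\sM^I_y] = \sum_{z \in W_Iy} [\sM_z].
\end{equation}

The category $\mathcal{A}_{\Delta}$ is semisimple with one simple object $\sW$. Put $\sP^I = \Psi_{I\Delta}\sW$ and $\V_I = \Hom(\sP^I,-)$. Then $\sP^I$ is projective, $\Psi_{JI}\sP^I \cong \sP^J$, and $\sP^{\emptyset} \cong \sP_e$. In particular $\V_I\Theta_I \cong \V$. Since $\dim \V\sM_z = 1$ for all $z$, we get $\dim \V_I\sM^I_y = 1$. So (\ref{classes}) gives
\begin{equation}
\label{dimension}
\dim \V\Psi_I\sF = |W_I| \dim \V_I\sF \qquad \text{for all } \sF \in \mathcal{A}_I.
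\end{equation}

Taking $\sF = \sP^I$, we see that $\Psi_I$ embeds $\End(\sP^I)$ in $C$ as a subalgebra of dimension $|W|/|W_I|$. As $C$ is commutative, the embedding does not depend on the isomorphism $\Psi_I\sP^I \cong \sP_e$. We claim that the image is $C^I$.

Suppose first that $I = \{\alpha\}$, and let $S$ be the identity component of $\ker \alpha \subset T$. The simple objects of $\mathcal{A}_I$ are $S$-equivariant, so $\Lie S$ acts on $\sP^I$ by monodromy. Since $S$ centralizes $N_{\alpha}$ and $\dot{s}_{\alpha}$, the functor $\Psi_I \cong \Jac_*$ respects this action. So the image contains the subalgebra generated by $\Lie S$. This subalgebra is $C^I$: the latter is generated by $\Lie S$ and $(\alpha^{\vee})^2$, and a nondegenerate $W$-invariant quadratic form expresses $(\alpha^{\vee})^2$ in $C$ as an element of $\Sym^2(\Lie S)$. Comparing dimensions proves the claim in this case. For general $I$, transitivity shows that the image lies in $\bigcap_{\alpha \in I} C^{\{\alpha\}} = C^I$, and we again compare dimensions.

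Applying $\Psi_{JI}$ to morphisms now gives a natural map
\begin{equation}
\label{induction}
C^J \otimes_{C^I} \V_I\sF \longrightarrow \V_J\Psi_{JI}\sF.
\end{equation}
Both sides are exact in $\sF$, and the map is invertible for $\sF = \sP^I$. By (\ref{dimension}) for $I$ and for $J$, both sides vanish when $\V_I\sF = 0$. Every $\sF$ admits a complex $(\sP^I)^{\oplus m} \to (\sP^I)^{\oplus n} \to \sF \to 0$ which becomes exact after applying $\V_I$. So (\ref{induction}) is always invertible.

For projectives $\sQ' \in \mathcal{A}_I$ and $\sQ \in \mathcal{A}_{\emptyset}$ we deduce that
\[ \Hom(\sQ',\Theta_I\sQ) = \Hom(\Psi_I\sQ',\sQ) = \Hom_C(C \otimes_{C^I} \V_I\sQ',\V\sQ) = \Hom_{C^I}(\V_I\sQ',\V_I\Theta_I\sQ), \]
and the composite is the map induced by $\V_I$. Thus $\V_I$ is an equivalence from the projectives of $\mathcal{A}_I$ to $\mathcal{S}_I$, and hence to the projectives of $\mathscr{O}_I$. Both abelian categories have enough projectives, so this extends to an equivalence $\mathcal{A}_I \simeq \mathscr{O}_I$. By (\ref{induction}), the functor $\Psi_{JI}$ agrees with translation out of the wall on projectives. Both functors are exact, so they are isomorphic.
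\end{proof}

\end{document}
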